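\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\diver}{div}
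\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[A zero--one law for the Navier--Stokes equations]{A zero--one law for weak solutions of the incompressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Borel linear subspace of $L^\infty((0,T);L^2(\T^3))$ contains either all the distributional solutions of the Navier--Stokes system in this class or only a meagre set of them, and a linear Stokes problem decides which case occurs. We also find the exact Besov regularity of the typical solution, prove that it is discontinuous in $L^2$ at almost every time, and show that the solutions which are smooth in some time interval, although meagre, are dense.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 35Q30 - 35D30 - 54E52 - 76D03.}

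\section{Introduction}

Convex integration was brought into fluid dynamics by De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS13}. Since the work of Buckmaster and Vicol \cite{BV19} it is known to produce finite energy solutions of the Navier--Stokes equations, which can be made smooth outside a small set of times \cite{BCV}, or even stationary \cite{Zhao}. The solutions so constructed usually have some regularity beyond the bound on the energy.

Here we ask which regularity properties belong to the typical solution, in the sense of Baire category. We work on $\T^3=\R^3/\Z^3$ and, for $0<T<\infty$, we consider
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t v+\diver(v\otimes v)+\nabla p-\Delta v=0\\
\diver v=0
\end{array}\right.\qquad\mbox{in }\T^3\times(0,T).
\end{equation}
The set
$$
\cD:=\left\{v\in L^\infty((0,T);L^2(\T^3))\,:\,v\textit{ solves \eqref{NS} in the sense of distributions}\right\}
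$$
is complete for the distance of $L^\infty_tL^2_x$. We say that the \emph{typical} solution has a property if the property fails only on a meagre subset of $\cD$. Colombo, De Rosa and Sorella \cite[Theorem 1.1]{CDS} proved that the set $\mathcal L$ of Leray--Hopf solutions is nowhere dense in $\cD$, and that the set $\cS$ of solutions which are smooth in $\T^3\times I$ for some open interval $I$ is meagre.

We answer the question for all linear properties at once. Let $\Sym$ denote the symmetric $3\times3$ matrices, and let $\cF$ be the space of bounded maps $F:[0,T]\to L^1(\T^3;\Sym)$ which are continuous with respect to convergence in measure on $\T^3$. Consider the Stokes system
\begin{equation}\label{stokes}
\partial_tu+\nabla p-\Delta u=\diver F,\qquad\diver u=0,
\end{equation}
and the normed space
$$
\cE:=\left\{u\in L^\infty_tL^2_x\,:\,u\textit{ solves \eqref{stokes} for some }F\in\cF\right\},\qquad
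\|u\|_{\cE}:=\|u\|_{L^\infty_tL^2_x}+\inf_F\|F\|_{L^\infty_tL^1_x}.
$$
We will see that $\cD\subset\cE$. Our main result is the following zero--one law.

\begin{theorem}\label{t_main}
Let $X$ be a linear subspace of $L^\infty((0,T);L^2(\T^3))$ such that $X\cap\cD$ has the Baire property in $\cD$. Then either $\cD\subset X$, or $X\cap\cD$ is meagre in $\cD$. The first case occurs if and only if $\cE\subset X$.
\end{theorem}

A set has the Baire property if it differs from an open set by a meagre one. All Borel sets have it, and the assumption cannot be removed (Remark \ref{r_baire}). In words, the typical solution of \eqref{NS} has exactly the linear properties which hold for all solutions of \eqref{stokes} with bounded energy. We deduce this from the additive structure of $\cD$.

\begin{theorem}\label{t_sum}
The map $(v_1,v_2,v_3)\mapsto v_1+v_2+v_3$ from $\cD^3$ to $\cE$ is continuous, open and onto, while $\cD+\cD\neq\cE$. If $\cA\subset\cD$ has the Baire property and is not meagre, then $\cA+\cA+\cA+\cA$ has nonempty interior in $\cE$. If $\cA$ is residual, then $\cA+\cA+\cA+\cA=\cE$.
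\end{theorem}

In the classical scales of spaces we obtain statements which are local and hold at every positive time. We always identify an element of $\cE$ with its weakly continuous representative $[0,T]\to L^2(\T^3)$. For $p\in[1,\infty]$, with conjugate exponent $p'$, set
$$
s_p:=\min\Big\{\frac2p-1,\ \frac3p-\frac32\Big\},\qquad q_p:=\max\{p',2\}.
$$
We call $(s,p,q)\in\R\times[1,\infty]^2$ \emph{admissible} if $s<s_p$, or if $s=s_p$ and $q\geq q_p$.

\begin{theorem}\label{t_space}
\leavevmode
\begin{enumerate}
\item[(i)] Every $v\in\cD$ satisfies $v(t)\in B^s_{p,q}(\T^3)$ for all $t\in(0,T]$ and all admissible $(s,p,q)$.
\item[(ii)] The typical $v\in\cD$ satisfies $\zeta v(t)\notin B^s_{p,q}(\T^3)$ for all $t\in(0,T]$, all non-admissible $(s,p,q)$ and all $\zeta\in C^\infty(\T^3)\setminus\{0\}$. Moreover, for no $t\in(0,T]$ is $\curl v(t)$ a Radon measure in a nonempty open set.
\end{enumerate}
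\end{theorem}

Part (i) is an elementary linear estimate. By part (ii), at no positive time and in no ball does the typical solution belong to $L^p$ with $p>2$, to $H^s$ with $s>0$, or to $BV$. The next statement concerns the behaviour in time.

\begin{theorem}\label{t_time}
\leavevmode
\begin{enumerate}
\item[(i)] Let $I\subset(0,T)$ be a nonempty open interval. The solutions which belong to $L^1(I;L^p(B))$ for some $p>2$ and some ball $B$ are nowhere dense in $\cD$.
\item[(ii)] Let $K\subset[0,T]$ be closed and nowhere dense. The solutions which are strongly continuous in $L^2$ at some point of $K$ are nowhere dense in $\cD$. The typical solution is discontinuous in $L^2$ at almost every time, and in no interval does its kinetic energy agree almost everywhere with a function of bounded variation.
\item[(iii)] The set $\cS$ is dense in $\cD$.
\end{enumerate}
\end{theorem}

Part (i) contains both assertions of \cite[Theorem 1.1]{CDS}, and it uses neither the energy inequality nor the partial regularity of Leray--Hopf solutions. Part (iii) shows that, for $\cS$, ``meagre'' cannot be improved to ``nowhere dense''.

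Finally, one can prescribe the initial datum. For a divergence-free $v_0\in L^2(\T^3)$, let $\cD(v_0)$ and $\cE(v_0)$ be the sets of elements of $\cD$ and $\cE$ which equal $v_0$ at time $0$.

\begin{theorem}\label{t_datum}
For every divergence-free $v_0\in L^2(\T^3)$, Theorems \ref{t_main}, \ref{t_space} and \ref{t_time} hold with $\cD(v_0)$, $\cE(v_0)$ and $\cS\cap\cD(v_0)$ in place of $\cD$, $\cE$ and $\cS$.
\end{theorem}

Apart from \cite{CDS}, the closest category results concern other spaces. De Rosa and Tione \cite{DRT} described the typical energy profile in a space of H\"older solutions of the Euler equations. Sattig and Sz\'ekelyhidi \cite{SS} showed that solutions of \eqref{NS} with a given energy are residual in a completion of the smooth subsolutions. Guerra, Koch and Lindberg \cite{GKL} used nonlinear open mapping principles to prove that certain sets of initial data are meagre. On the side of the h-principle, Zhang and Zheng \cite{ZZ} recently characterized the local weak limits of solutions of \eqref{NS} in space-time $L^2$. Our building blocks are logarithmic Mikado flows, for which we refer to Zhao \cite{Zhao} and to \cite{ZZ}. The category argument is modelled on the theorem of Pettis for topological groups \cite{Pettis}.

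\section{The iterative proposition and proof of the zero--one law}

In \cite{CDS} a solution is perturbed in a time interval where it is smooth. We have to perturb an arbitrary $v\in\cD$, uniformly in time. The set $\{v(t)\}_{t\in[0,T]}$ need not be precompact in $L^2$, so mollifications of $v$ need not converge in $L^\infty_tL^2_x$, and at some times $v$ may concentrate exactly where the perturbation does. We overcome this by spreading the perturbation over many independent random translates of one block: at any time, $v$ can be large only on a bounded number of them.

A second feature of the scheme is that the linear and the quadratic errors are small separately. Hence a perturbation $w$ and its opposite $-w$ cancel the same stress, which lets us correct three fields without changing their sum.

\subsection{Notation and definitions}

We write $\|f\|_{L^p}$ for norms on $\T^3$ and $\|f\|_p$ for the norm of $L^\infty((0,T);L^p(\T^3))$. Matrices carry the Euclidean norm. We set
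$$
L:=\partial_t-\Delta,\qquad a\odot b:=a\otimes b+b\otimes a,\qquad\partial_a:=a\cdot\nabla.
$$
The notation $f\simeq g$ means that $f-g$ vanishes on every divergence-free $\varphi\in C^\infty_c(\T^3\times(0,T);\R^3)$. Thus a divergence-free field solves \eqref{NS} if $Lv+\diver(v\otimes v)\simeq0$, and it solves \eqref{stokes} if $Lu\simeq\diver F$. The antidivergence $\RR$ and the Besov spaces are recalled in Appendix \ref{app}.

A \emph{weight} is a nonnegative function
$$
g\in L^\infty((0,T);L^2(\T^3))\cap C^{1/2}([0,T];L^1(\T^3)).
$$
Finite sums of weights are weights, and so is the modulus of a smooth field. By Lemma \ref{l_stokes}, every $u$ in $\cD$ or in $\cE$ belongs to $C([0,T];L^1)$ and satisfies $|u|\leq g$ for some weight $g$. In particular $u\odot u'\in\cF$ for any two such fields. Therefore $\cD\subset\cE$ and
\begin{equation}\label{lipschitz}
\|v-v'\|_{\cE}\leq(1+\|v\|_2+\|v'\|_2)\|v-v'\|_2\qquad\text{for all }v,v'\in\cD.
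\end{equation}
By Fatou's lemma, for $u\in\cE$ and $F\in\cF$ the essential suprema $\|u\|_2$ and $\|F\|_1$ are suprema over all $t\in[0,T]$.

\subsection{The Navier--Stokes--Reynolds system}

A \emph{subsolution} is a pair $(v,R)\in\cE\times\cF$ such that
\begin{equation}\label{reynolds}
Lv+\diver(v\otimes v)\simeq\diver R.
\end{equation}
If $v\in\cD$, $d\in\cE$ and $Ld\simeq\diver F$ with $F\in\cF$, then
\begin{equation}\label{shift}
(v+d,\ F+v\odot d+d\otimes d)
\end{equation}
is a subsolution. We can always choose $F$ with $\|F\|_1\leq\|d\|_{\cE}$. For $\|d\|_{\cE}\leq1$, the stress in \eqref{shift} then has norm at most $2(1+\|v\|_2)\|d\|_{\cE}$.

\subsection{The iterative proposition and its consequences}

\begin{prop}[Iterative Proposition]\label{p_iterative}
There is a universal constant $M$ with the following property. Let $J\subset(0,T)$ be open, let $R\in\cF$ vanish for $t\in(0,T)\setminus J$, let $g$ be a weight and let $\delta>0$. Then there exist $w\in\cE$ and $F,G\in\cF$, vanishing for $t\in[0,T]\setminus J$, such that
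\begin{subequations}\label{iter}
\begin{gather}
Lw\simeq\diver F,\qquad\diver(w\otimes w)\simeq\diver(R+G),\label{iter_eq}\\
\|F\|_1+\|G\|_1+\|gw\|_1\leq\delta,\label{iter_small}\\
\|w(t)\|_{L^2}^2\leq M\|R(t)\|_{L^1}+\delta\qquad\text{for all }t\in[0,T].\label{iter_energy}
\end{gather}
\end{subequations}
\end{prop}

The proof is given in Section \ref{s_proof}. By iteration we obtain an h-principle in the norm of $\cD$.

\begin{prop}\label{p_h}
There is a universal constant $C$ such that the following hold.
\begin{enumerate}
\item[(i)] Let $J\subset(0,T)$ be open and let $(v,R)$ be a subsolution with $R(t)=0$ for $t\in(0,T)\setminus J$. For every weight $g$ and every $\delta>0$ there is $\tilde v\in\cD$, equal to $v$ for $t\in[0,T]\setminus J$, such that
$$
\|\tilde v-v\|_2\leq C\|R\|_1^{1/2},\qquad\|g(\tilde v-v)\|_1\leq\delta.
$$
\item[(ii)] Let $(v_i,R_i)$, $i=1,2,3$, be subsolutions. There are $\tilde v_i\in\cD$ with $\tilde v_i(0)=v_i(0)$ and
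$$
\tilde v_1+\tilde v_2+\tilde v_3=v_1+v_2+v_3,\qquad\max_i\|\tilde v_i-v_i\|_2\leq C\max_i\|R_i\|_1^{1/2}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
(i) We may assume $R\neq0$. Set $r_q:=4^{-q}\|R\|_1$ and $(v^0,R^0):=(v,R)$. Suppose that $(v^q,R^q)$ is a subsolution with $\|R^q\|_1\leq r_q$ and $R^q=0$ in $(0,T)\setminus J$. Apply Proposition \ref{p_iterative} to $-R^q$, with a weight larger than $g+|v^q|$ and with the parameter $\min\{r_{q+1}/2,\,2^{-q-1}\delta\}$. By \eqref{iter},
$$
v^{q+1}:=v^q+w,\qquad R^{q+1}:=F+G+v^q\odot w
$$
satisfy the same assumptions at level $q+1$, and
$$
\|v^{q+1}-v^q\|_2^2\leq(M+1)r_q,\qquad\|g(v^{q+1}-v^q)\|_1\leq2^{-q-1}\delta.
$$
So $v^q(t)$ converges in $L^2$, uniformly in $t$. Since $\|R^q\|_1\to0$, the limit $\tilde v$ belongs to $\cD$, and it has the stated properties.

(ii) We take $J=(0,T)$ and read indices modulo $3$. We describe one step of the iteration. Assume $\max_i\|R_i\|_1\leq r$ with $r>0$, and put
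$$
S_i:=-\tfrac12(R_i-R_{i+1}+R_{i+2}),\qquad\text{so that}\qquad S_i+S_{i+1}=-R_i.
$$
For $i=1,2,3$ in this order, apply Proposition \ref{p_iterative} to $S_i$, with $\delta=r/24$ and with a weight larger than $\sum_j|v_j|+\sum_{j<i}|w_j|$. Call the outcome $(w_i,F_i,G_i)$, and define
\begin{align*}
v_i'&:=v_i+w_i-w_{i+1},\\
R_i'&:=F_i-F_{i+1}+G_i+G_{i+1}+v_i\odot(w_i-w_{i+1})-w_i\odot w_{i+1}.
\end{align*}
By \eqref{iter_eq} these are subsolutions. The sum of the velocities and their initial data are unchanged. Moreover $\|R_i'\|_1\leq6\delta=r/4$ and $\|v_i'-v_i\|_2\leq2(2M+1)^{1/2}r^{1/2}$. We iterate and pass to the limit as in (i).
\end{proof}

Applying part (i) with $J=(0,T)$ to the subsolution \eqref{shift}, we get the following.

\begin{corollary}\label{c_perturb}
Let $v\in\cD$ and $d\in\cE$ with $\|d\|_{\cE}\leq1$. For every weight $g$ and every $\delta>0$ there is $\tilde v\in\cD$ such that
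$$
\tilde v(0)=v(0)+d(0),\qquad\|\tilde v-v\|_2\leq C_v\|d\|_{\cE}^{1/2},\qquad\|g(\tilde v-v-d)\|_1\leq\delta,
$$
where $C_v$ depends only on $\|v\|_2$.
\end{corollary}

\subsection{Proof of Theorems \ref{t_main} and \ref{t_sum}}\label{s_main}

{\it Step 1. The sum of three solutions is a continuous and open map onto $\cE$.}

Continuity follows from \eqref{lipschitz}. Let $v_1,v_2,v_3\in\cD$ and $d\in\cE$. We apply Proposition \ref{p_h}(ii) to the subsolution \eqref{shift} built on $v_1+d$, to $(v_2,0)$ and to $(v_3,0)$. We get $\tilde v_i\in\cD$ with
\begin{equation}\label{open}
\sum_{i=1}^3\tilde v_i=\sum_{i=1}^3v_i+d,\qquad\text{and}\qquad\max_i\|\tilde v_i-v_i\|_2\leq C_{v_1}\|d\|_{\cE}^{1/2}\quad\text{if }\|d\|_{\cE}\leq1.
\end{equation}
So the map is open, and the choice $v_1=v_2=v_3=0$ shows that it is onto. Note that $\tilde v_i(0)=v_i(0)$ for all $i$ when $d(0)=0$.

\medskip
{\it Step 2. If $\cU\subset\cD$ is open and $\cU\setminus\cA$ is meagre, then $\cU+\cU+\cU+\cU\subset\cA+\cA+\cA+\cA$.}

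Fix $u\in\cU+\cU+\cU+\cU$. The set
$$
\cY:=\{(v_1,v_2,v_3,v_4)\in\cD^4\,:\,v_1+v_2+v_3+v_4=u\}
$$
is closed in $\cD^4$, hence complete. We claim that the projections $\pi_i:\cY\to\cD$ are open. By symmetry we take $i=4$. Let $(v_1,\dots,v_4)\in\cY$ and $\tilde v_4\in\cD$, and use \eqref{open} with $d=v_4-\tilde v_4$. Then $(\tilde v_1,\dots,\tilde v_4)\in\cY$, and by \eqref{lipschitz} this point tends to $(v_1,\dots,v_4)$ as $\tilde v_4\to v_4$. The claim follows.

Under a continuous open map, the preimage of a closed set with empty interior is closed with empty interior. Thus each $\pi_i^{-1}(\cU\setminus\cA)$ is meagre in $\cY$. By Baire's theorem, these four sets do not cover the nonempty open set $\cY\cap\cU^4$. Any remaining point lies in $\cA^4$, as required.

If $\cA$ has the Baire property and is not meagre, we can take $\cU\neq\emptyset$, and $\cU+\cU+\cU+\cU$ is open in $\cE$ by Step 1. If $\cA$ is residual, we take $\cU=\cD$. This gives the last two assertions of Theorem \ref{t_sum}.

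\medskip
{\it Step 3. Two solutions are not enough.}

Let $u:=\theta(t)\sin(2\pi x_1)e_2$, where $\theta\in C^1([0,T])$ is not smooth in $(0,T)$. Then $u\in\cE$, with $F=\RR Lu$. Suppose $u=v_1+v_2$ with $v_1,v_2\in\cD$. The field $d:=v_1-v_2$ solves $Ld\simeq-\frac12\diver(u\odot d)$. If $d\in L^\infty_{\rm loc}((0,T];H^k)$ for some $k\geq0$, the same holds for $u\odot d$, and Duhamel's formula gives $d\in L^\infty_{\rm loc}((0,T];H^{k+1/2})$. Hence $v_1,v_2\in L^\infty_{\rm loc}((0,T];H^k)$ for every $k$, and by \eqref{NS} they are smooth in $\T^3\times(0,T)$. This contradicts the choice of $\theta$ and completes the proof of Theorem \ref{t_sum}.

\medskip
{\it Step 4. Proof of Theorem \ref{t_main}.}

If $X\cap\cD$ is not meagre, by Theorem \ref{t_sum} the linear space $X\cap\cE$ has an interior point in $\cE$, so $\cE\subset X$. If $\cE\subset X$, then $\cD\subset X$. Finally, if $\cD\subset X$, then $X\cap\cD=\cD$ is not meagre by Baire's theorem. The three conditions are therefore equivalent.\qed

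\begin{remark}\label{r_baire}
Using a Hamel basis, write $\cE$ as the union of an increasing sequence of proper subspaces $X_n$. Some $X_n\cap\cD$ is not meagre, but no $X_n$ contains $\cD$, because $\cD$ spans $\cE$. So Theorem \ref{t_main} fails without the Baire property.
\end{remark}

\section{Logarithmic Mikado flows}

Mikado flows were introduced by Daneri and Sz\'ekelyhidi \cite{DS}. With a logarithmic profile, their viscous stress is small also in three dimensions \cite{Zhao,ZZ}. As in \cite{ZZ}, our axial velocity is a derivative of a regularized logarithm. We prove all the properties that we use.

\subsection{A geometric lemma}

Let $\Lambda:=\{e_i\pm e_j:1\leq i<j\leq3\}$. For each $\xi\in\Lambda$ we fix a unit vector $A_\xi$ orthogonal to $\xi$.

\begin{lemma}\label{l_geometric}
We have $\sum_{\xi\in\Lambda}\xi\otimes\xi=4\Id$. There are linear maps $\gamma_\xi:\Sym\to\R$ and a constant $M_0$ such that $S=\sum_{\xi\in\Lambda}\gamma_\xi(S)\,\xi\otimes\xi$ and $|\gamma_\xi(S)|\leq M_0|S|$ for all $S\in\Sym$.
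\end{lemma}

\begin{proof}
The two matrices associated with $e_i\pm e_j$ have sum $2(e_i\otimes e_i+e_j\otimes e_j)$ and difference $2e_i\odot e_j$. This gives the first identity and shows that the six matrices $\xi\otimes\xi$ are a basis of $\Sym$.
\end{proof}

\subsection{Potentials}

Fix a smooth nonincreasing $\beta:[0,\infty)\to[0,1]$ with $\beta=1$ in $[0,\frac12]$ and $\beta=0$ in $[1,\infty)$. For integers $n\geq3$ define
$$
\psi(r):=\int_r^\infty\frac{\beta(s)-\beta(2s)}{s}\,ds,\qquad\psi_n(r):=\sum_{k=n}^{2n-1}\psi(2^kr).
$$
The function $\psi$ is smooth, constant near $0$, and vanishes for $r\geq1$. The derivative of $\psi_n$ telescopes:
\begin{equation}\label{telescope}
r\psi_n'(r)=\beta(2^{2n}r)-\beta(2^nr).
\end{equation}
Let $\Gamma_\xi\subset\T^3$ be the closed geodesic through the origin with direction $\xi$. It has length $\sqrt2$, and it lifts to parallel lines at mutual distance at least $1/\sqrt2$. Let $r_\xi(x)$ be the distance of $x$ from $\Gamma_\xi$, and set
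$$
\Omega_{\xi,n}:=\{r_\xi\leq2^{-n}\},\qquad\Psi_{\xi,n}(x):=c_n\psi_n(r_\xi(x)),
$$
where $c_n>0$ is determined by $\|\partial_{A_\xi}\Psi_{\xi,n}\|_{L^2}=1$. The function $\Psi_{\xi,n}$ is smooth, is supported in $\Omega_{\xi,n}$, and satisfies $\partial_\xi\Psi_{\xi,n}=0$. The associated Mikado flow is $\xi\,\partial_{A_\xi}\Psi_{\xi,n}$.

\begin{lemma}\label{l_profile}
With universal implicit constants, $c_n\lesssim n^{-1/2}$ and
$$
\|\Delta\Psi_{\xi,n}\|_{L^1}\lesssim n^{-1/2},\qquad\|\Psi_{\xi,n}\|_{L^2}+\|\nabla\Psi_{\xi,n}\|_{L^1}\lesssim2^{-n},\qquad\|\nabla\Psi_{\xi,n}\|_{L^\infty}\lesssim2^{2n}.
$$
\end{lemma}

\begin{proof}
By \eqref{telescope}, the function $-r\psi_n'$ takes values in $[0,1]$, equals $1$ in $[2^{-2n},2^{-n-1}]$, vanishes outside $[2^{-2n-1},2^{-n}]$, and has total variation at most $2$. In cylindrical coordinates around $\Gamma_\xi$,
$$
1=\sqrt2\,\pi c_n^2\int_0^\infty(r\psi_n')^2\frac{dr}r\gtrsim nc_n^2,\qquad
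\|\Delta\Psi_{\xi,n}\|_{L^1}=2\sqrt2\,\pi c_n\int_0^\infty|(r\psi_n')'|\,dr\lesssim c_n.
$$
The gradient bounds follow from $|\psi_n'|\leq1/r$ and the location of its support. The $L^2$ bound follows by summing $\|\psi(2^kr_\xi)\|_{L^2}\lesssim2^{-k}$.
\end{proof}

\subsection{Random translations}

In \cite{ZZ}, products with a rough velocity are controlled in space-time $L^1$ by averaging over a common shift. We need a bound at every time, and we obtain it from many independent shifts.

\begin{lemma}\label{l_random}
Let $g$ be a weight and $B\subset\T^3$ a ball. Let $h_n\geq0$ be continuous functions on $\T^3$ with
$$
\|h_n\|_{L^1}\lesssim2^{-n},\qquad\|h_n\|_{L^2}\lesssim1,\qquad\|h_n\|_{L^\infty}\lesssim2^{3n}.
$$
Let $y_1,\dots,y_n$ be independent and uniformly distributed in $B$. There is $C_*$, independent of $n$, such that
$$
\sup_{t\in[0,T]}\sum_{j=1}^n\int_{\T^3}g(x,t)h_n(x-y_j)\,dx\leq C_*
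$$
with probability tending to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Call $Y_j(t)$ the $j$-th integral. By H\"older's inequality and Fubini's theorem,
$$
Y_j(t)\lesssim1,\qquad|Y_j(t)-Y_j(s)|\lesssim2^{3n}|t-s|^{1/2},\qquad\mathbb E\,Y_j(t)\leq|B|^{-1}\|g\|_1\|h_n\|_{L^1}\lesssim2^{-n}.
$$
For fixed $t$ the events $\{Y_j(t)>2^{-n/2}\}$ are independent, and by Markov's inequality each has probability $\lesssim2^{-n/2}$. Take a $2^{-8n}$-net of $[0,T]$ with $\lesssim2^{8n}$ points. The probability that at least $17$ of these events occur at some point of the net is
$$
\lesssim2^{8n}\,n^{17}\,2^{-17n/2}\longrightarrow0.
$$
Otherwise $\sum_jY_j(s)\lesssim16+n2^{-n/2}$ at every point $s$ of the net. Passing from the closest such $s$ to an arbitrary $t$ changes the sum by $\lesssim n2^{3n}2^{-4n}$.
\end{proof}

\begin{lemma}\label{l_disjoint}
Fix a positive integer $\sigma$ and a ball $B$. Let $y_{\xi,j}$, for $\xi\in\Lambda$ and $1\leq j\leq n$, be independent and uniformly distributed in $B$. With probability tending to $1$ as $n\to\infty$, the sets $\{x:\sigma(x-y_{\xi,j})\in\Omega_{\xi,n}\}$ are pairwise disjoint.
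\end{lemma}

\begin{proof}
The set $\Gamma^\sigma_\xi:=\{x:\sigma x\in\Gamma_\xi\}$ is a finite union of closed geodesics. If two of the sets in the statement meet, then $y_{\xi,j}-y_{\xi',j'}$ is within distance $2^{1-n}$ of $\Gamma^\sigma_{\xi'}-\Gamma^\sigma_\xi$. The latter is a finite union of translated subtori of dimension at most $2$, so this event has probability $\lesssim2^{-n}$. There are at most $36n^2$ pairs.
\end{proof}

\section{Proof of the iterative proposition}\label{s_proof}

Until Section \ref{s_general} we assume that $R\in C([0,T];L^1)$ and that its time support is a compact subset of $J$. In this case $w$ will be smooth and $F,G$ will belong to $C([0,T];L^1)$. We set $M:=2+12M_0$.

\subsection{Mollification}

Choose a smooth symmetric $\bar R$, with compact time support in $J$, such that $\|R-\bar R\|_1\leq\delta/(2M)$. If $(w,F,G)$ satisfies \eqref{iter} for $\bar R$ and $\delta/2$, then $(w,F,G+\bar R-R)$ satisfies it for $R$ and $\delta$. So we may assume that $R$ is smooth.

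\subsection{Amplitudes}

Let $\chi\in C^\infty_c(J;[0,1])$ equal $1$ on the time support of $R$. With $\kappa:=\delta/(24M_0)$, define
$$
\rho:=M_0(|R|^2+\kappa^2)^{1/2},\qquad a_\xi:=\chi\,(\rho+\gamma_\xi(R))^{1/2}.
$$
By Lemma \ref{l_geometric} the amplitudes are smooth and
\begin{equation}\label{amplitudes}
\sum_{\xi\in\Lambda}a_\xi^2\,\xi\otimes\xi=R+4\chi^2\rho\Id.
\end{equation}

\subsection{The perturbation}

We use two integer parameters: first we will choose $\sigma$ large, and then $n$. In this section implicit constants may depend on the amplitudes, but not on $\sigma$ or $n$. The symbol $o(1)$ denotes a quantity which tends to $0$ as $n\to\infty$, for fixed $\sigma$.

Fix any ball. Apply Lemma \ref{l_disjoint} and, for each $\xi$, Lemma \ref{l_random} with $h_n(x)=|\partial_{A_\xi}\Psi_{\xi,n}|(\sigma x)$, which is allowed by Lemma \ref{l_profile}. For large $n$ there are points $y_{\xi,j}$ for which all the conclusions hold. With $N:=\lfloor\sqrt n\rfloor$, set
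$$
\Theta_\xi(x):=\frac1{\sigma\sqrt N}\sum_{j=1}^N\Psi_{\xi,n}(\sigma(x-y_{\xi,j})),\qquad\phi_\xi:=\partial_{A_\xi}\Theta_\xi.
$$
These functions are $(\sigma^{-1}\Z)^3$-periodic and constant in the direction $\xi$. By disjointness of the supports, $\|\phi_\xi\|_{L^2}=1$ and $\phi_\xi\phi_{\xi'}=0$ for $\xi\neq\xi'$. Lemmas \ref{l_profile} and \ref{l_random} give
\begin{equation}\label{theta}
\|\Delta\Theta_\xi\|_{L^1}\lesssim\sigma\sqrt{\frac Nn},\qquad\|\Theta_\xi\|_{L^2}+\|\nabla\Theta_\xi\|_{L^1}\lesssim\sqrt N\,2^{-n},\qquad\|g\phi_\xi\|_1\leq\frac{C_*}{\sqrt N},
\end{equation}
and all three quantities are $o(1)$. We define
$$
w:=\sum_{\xi\in\Lambda}\big(\xi\,\partial_{A_\xi}-A_\xi\,\partial_\xi\big)(a_\xi\Theta_\xi)=w^{(p)}+w^{(c)},
$$
where the principal part and the corrector are
$$
w^{(p)}:=\sum_{\xi\in\Lambda}a_\xi\phi_\xi\,\xi,\qquad w^{(c)}:=\sum_{\xi\in\Lambda}\Theta_\xi\big(\xi\,\partial_{A_\xi}a_\xi-A_\xi\,\partial_\xi a_\xi\big).
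$$
The field $w$ is smooth, divergence-free and has zero average. By \eqref{theta},
\begin{equation}\label{w_bounds}
\|w^{(p)}\|_2\lesssim1,\qquad\|w^{(c)}\|_2=o(1),\qquad\|gw\|_1\lesssim\sum_{\xi\in\Lambda}\|g\phi_\xi\|_1+\|g\|_2\|w^{(c)}\|_2=o(1).
\end{equation}

\subsection{The new stresses}

\subsubsection{Linear error}
Put $k_\xi:=\partial_\xi(a_\xi\Theta_\xi)=\Theta_\xi\partial_\xi a_\xi$. Then
$$
w=\sum_{\xi\in\Lambda}\Big(\diver(a_\xi\Theta_\xi\,\xi\odot A_\xi)-2k_\xi A_\xi\Big),\qquad
\Delta(k_\xi A_\xi)=\diver(A_\xi\odot\nabla k_\xi)-\nabla\partial_{A_\xi}k_\xi.
$$
Hence $Lw\simeq\diver F$ with
$$
F:=\RR\partial_tw-\sum_{\xi\in\Lambda}\Big(\Delta(a_\xi\Theta_\xi)\,\xi\odot A_\xi-2A_\xi\odot\nabla k_\xi\Big).
$$
Since $\Theta_\xi$ does not depend on time and $\RR$ is bounded in $L^1$,
\begin{equation}\label{F_bound}
\|F\|_1\lesssim\sum_{\xi\in\Lambda}\big(\|\Delta\Theta_\xi\|_{L^1}+\|\Theta_\xi\|_{W^{1,1}}\big)=o(1).
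\end{equation}

\subsubsection{Oscillation and corrector errors}
By \eqref{amplitudes},
\begin{equation}\label{square}
w^{(p)}\otimes w^{(p)}=R+4\chi^2\rho\Id+\sum_{\xi\in\Lambda}a_\xi^2(\phi_\xi^2-1)\,\xi\otimes\xi.
\end{equation}
The function $\phi_\xi^2-1$ has zero average, is $(\sigma^{-1}\Z)^3$-periodic, and has $L^1$ norm at most $2$. By Lemma \ref{l_antidiv}, the matrix field $H_\xi:=\RR((\phi_\xi^2-1)\xi)$ satisfies $\diver H_\xi=(\phi_\xi^2-1)\xi$ and $\|H_\xi\|_{L^1}\lesssim\sigma^{-1}$. With $b_\xi:=\partial_\xi(a_\xi^2)$, and using $\partial_\xi\phi_\xi=0$, we find
$$
\diver\big(a_\xi^2(\phi_\xi^2-1)\,\xi\otimes\xi\big)=b_\xi\diver H_\xi=\diver(b_\xi H_\xi)-H_\xi\nabla b_\xi.
$$
In particular $H_\xi\nabla b_\xi$ has zero average. So the second relation in \eqref{iter_eq} holds with
$$
G:=\sum_{\xi\in\Lambda}\big(b_\xi H_\xi-\RR(H_\xi\nabla b_\xi)\big)+w^{(p)}\odot w^{(c)}+w^{(c)}\otimes w^{(c)},
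$$
and by \eqref{w_bounds}
\begin{equation}\label{G_bound}
\|G\|_1\lesssim\sigma^{-1}+o(1).
\end{equation}

\subsection{Energy estimate}

We take the trace of \eqref{square} and integrate by parts:
$$
\|w^{(p)}(t)\|_{L^2}^2=\int_{\T^3}(\tr R+12\chi^2\rho)\,dx-\sum_{\xi\in\Lambda}\int_{\T^3}\xi\cdot H_\xi\nabla(a_\xi^2)\,dx.
$$
By the choice of $M$ and $\kappa$, and by \eqref{w_bounds}, uniformly in $t$ we have
$$
\|w(t)\|_{L^2}^2\leq M\|R(t)\|_{L^1}+\frac\delta2+O(\sigma^{-1})+o(1).
$$
This and \eqref{w_bounds}, \eqref{F_bound}, \eqref{G_bound} give \eqref{iter_small} and \eqref{iter_energy}, once $\sigma$ and then $n$ are large enough. The fields $w$, $F$ and $G$ vanish for $t$ outside the support of $\chi$.

\subsection{General stresses}\label{s_general}

Let now $R$ be as in Proposition \ref{p_iterative}. Choose $\chi_m\in C_c(J;[0,1])$ increasing to $1$ at every point of $J$, and set
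$$
\theta_0:=0,\qquad\theta_m:=\chi_m(t)\min\{1,m/|R|\},\qquad R_m:=(\theta_m-\theta_{m-1})R\qquad(m\geq1).
$$
The map $S\mapsto\min\{1,m/|S|\}S$ is bounded and Lipschitz, and $R$ is continuous in measure. Thus $R_m\in C([0,T];L^1)$, with compact time support in $J$. Since $\theta_m$ increases to the indicator function of $J$, we have $\sum_m|R_m|\leq|R|$, and $\sum_mR_m=R$ for $t\in(0,T)$.

We apply the case already proved to $R_1,R_2,\dots$ in this order, with the weights and parameters
$$
g_m:=1+g+\sum_{k<m}|w_k|,\qquad\delta_m:=2^{-m}\delta/3,
$$
and call the outcome $(w_m,F_m,G_m)$. By \eqref{iter_small} the series
$$
w:=\sum_mw_m,\qquad F:=\sum_mF_m,\qquad G:=\sum_m\Big(G_m+\sum_{k<m}w_k\odot w_m\Big)
$$
converge in $C([0,T];L^1)$. They vanish for $t\notin J$, and $\|F\|_1+\|G\|_1+\|gw\|_1\leq3\sum_m\delta_m=\delta$. For every $t$,
$$
\int_{\T^3}\Big(\sum_m|w_m(x,t)|\Big)^2dx\leq\sum_m\Big(\|w_m(t)\|_{L^2}^2+2\|g_mw_m\|_1\Big)\leq M\|R(t)\|_{L^1}+\delta.
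$$
This proves \eqref{iter_energy}. It also shows, by dominated convergence, that the series for $w$ converges in $L^2(\T^3\times(0,T))$. We can therefore expand $w\otimes w$ and sum the relations \eqref{iter_eq} for $(w_m,F_m,G_m)$. We obtain \eqref{iter_eq} for $(w,F,G)$, and in particular $w\in\cE$.\qed

\section{The typical solution}

We will also need blocks concentrated at points. Fix a smooth vector field $V$, compactly supported in $\{\frac12<|x|<1\}\subset\R^3$, such that $U:=\curl V$ has unit $L^2$ norm. For $k\geq2$ we regard $U_k(x):=2^{3k/2}U(2^kx)$ as a field on $\T^3$. The $U_k$ are divergence-free, have zero average and disjoint supports, and
\begin{equation}\label{Uk}
\|U_k\|_{L^2}=1,\qquad\|U_k\|_{L^{p'}}\lesssim2^{k(3/p-3/2)}\quad(1\leq p\leq\infty),\qquad\|U_k\|_{W^{1,1}}\lesssim2^{-k/2}.
\end{equation}
In particular, arbitrary translates of $U_k$ tend weakly to $0$ in $L^2$ as $k\to\infty$.

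\subsection{Test fields}

Fix $\xi\in\Lambda$. Let $n\geq3$, let $N:=\lfloor\log n\rfloor$, and let $y_1,\dots,y_n$ be points such that the tubes $y_j+\Omega_{\xi,n}$ are disjoint. We call
$$
f^{(1)}:=\frac1{\sqrt n}\sum_{j=1}^n\xi\,\partial_{A_\xi}\Psi_{\xi,n}(\cdot-y_j),\qquad
f^{(2)}:=\frac1{\sqrt{nN}}\sum_{j=1}^N\sum_{k=n}^{2n-1}U_k(\cdot-y_j)
$$
\emph{test fields of order $n$}, of type $1$ and $2$ respectively. They are smooth, divergence-free and have zero average. Moreover $\|f^{(1)}\|_{L^2}^2=2$ and $\|f^{(2)}\|_{L^2}^2=1$.

\begin{lemma}\label{l_test}
The following hold, with constants independent of $n$ and of the points $y_j$.
\begin{enumerate}
\item[(i)] For $i=1,2$ there is a smooth symmetric $S$ with $\Delta f^{(i)}=\diver S$ and $\|S\|_{L^1}\lesssim1$.
\item[(ii)] Let $f=f^{(1)}$ if $1<p\leq2$, and $f=f^{(2)}$ if $2<p\leq\infty$. For every $q\in[1,\infty]$,
$$
\|f\|_{B^{-s_p}_{p',q'}}\lesssim n^{1/q_p-1/q}\log n.
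$$
\item[(iii)] There is a smooth $Q$ with $f^{(1)}=\curl Q$ and $\|Q\|_{L^\infty}\lesssim1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For type $1$ take $S=n^{-1/2}\sum_j\Delta\Psi_{\xi,n}(\cdot-y_j)\,\xi\odot A_\xi$ and use Lemma \ref{l_profile}. For type $2$ take $S=\nabla f^{(2)}+(\nabla f^{(2)})^T$ and use \eqref{Uk}.

(ii) We write $f=\sum_{k=n}^{2n-1}f_k$, where, according to the type,
\begin{align*}
f_k&=\xi\,\partial_{A_\xi}P_k,&P_k&:=\frac{c_n}{\sqrt n}\sum_{j=1}^n\psi(2^kr_\xi(\cdot-y_j)),\\
f_k&=\curl P_k,&P_k&:=\frac{2^{k/2}}{\sqrt{nN}}\sum_{j=1}^NV(2^k(\cdot-y_j)).
\end{align*}
Let $m\in\{0,3\}$. By scaling and disjointness, $\|\nabla^mP_k\|_{L^{p'}}$ is $\lesssim n^{-1+1/p'}2^{k(m-2/p')}$ in the first case and $\lesssim(N/n)^{1/2}2^{k(m+1/2-3/p')}$ in the second. In both cases
$$
\|\nabla^mP_k\|_{L^{p'}}\lesssim\alpha_n2^{k(m-1+s_p)},\qquad\alpha_n:=n^{1/q_p-1}\log n.
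$$
By Bernstein's inequalities, $\|\Delta_lf_k\|_{L^{p'}}$ is $\lesssim2^l\|P_k\|_{L^{p'}}$ for $l\leq k$, and $\lesssim2^{-2l}\|\nabla^3P_k\|_{L^{p'}}$ for $l>k$. Hence
$$
2^{-ls_p}\|\Delta_lf_k\|_{L^{p'}}\lesssim\alpha_n2^{-c|l-k|},\qquad c:=\min\{1-s_p,\,2+s_p\}>0.
$$
We sum over the $n$ values of $k$. By Young's inequality the $\ell^{q'}$ norm in $l$ is $\lesssim\alpha_nn^{1/q'}$, which is the claim.

(iii) Take cylindrical coordinates around $\Gamma_\xi$, with the angle $\vartheta$ measured from $A_\xi$. The field $Z:=c_nr\psi_n'(r)\sin\vartheta\,e_\vartheta$ is smooth and supported in $\Omega_{\xi,n}$, and $|Z|\leq c_n$ by \eqref{telescope}. Since $\partial_\xi Z=0$ and $\diver Z=c_n\psi_n'(r)\cos\vartheta=\partial_{A_\xi}\Psi_{\xi,n}$, we have $\curl(\xi\times Z)=\xi\,\partial_{A_\xi}\Psi_{\xi,n}$. We take $Q:=n^{-1/2}\sum_j\xi\times Z(\cdot-y_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{t_space}}

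{\it Step 1. The admissible exponents.}

For $t>0$, Lemma \ref{l_stokes} gives $v(t)\in L^2\cap B^1_{1,\infty}$. For $p\geq2$ we have $L^2\subset B^{s_p}_{p,2}$ by Bernstein's inequality. For $1<p<2$, H\"older's inequality gives
\begin{equation}\label{interpolation}
2^{ls_p}\|\Delta_lh\|_{L^p}\leq\big(2^l\|\Delta_lh\|_{L^1}\big)^{s_p}\|\Delta_lh\|_{L^2}^{2/p'},
\end{equation}
so that $L^2\cap B^1_{1,\infty}\subset B^{s_p}_{p,p'}$. Thus $v(t)\in B^{s_p}_{p,q_p}$ for every $p\in[1,\infty]$, and (i) follows.

\medskip
{\it Step 2. A countable family of dense open sets.}

For each ball $B$ with rational centre and rational radius $r<1/8$, fix $\zeta_B\in C^\infty_c(3B;[0,1])$ equal to $1$ in $2B$. For $m\geq3$ and $i\in\{1,2\}$, let $\cO(B,m,i)$ be the set of $v\in\cD$ for which there is a test field $f$, of type $i$ and of some order $n\geq m$, with
\begin{equation}\label{correlation}
\inf_{t\in[T/m,T]}\int_{\T^3}\zeta_B\,v(t)\cdot f\,dx>\frac1{\log n}.
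\end{equation}
This set is open. To see that it is dense, fix $v\in\cD$ and a weight $g\geq|v|$. We apply Lemma \ref{l_disjoint} with $\sigma=1$, and Lemma \ref{l_random} with $h_n=|\partial_{A_\xi}\Psi_{\xi,n}|$ if $i=1$, or $h_n=n^{-1/2}|\sum_{k=n}^{2n-1}U_k|$ if $i=2$. For all large $n$ we obtain a test field $f$ of type $i$ and order $n$, with $y_j\in B$, such that
$$
\|gf\|_1\lesssim(\log n)^{-1/2}.
$$
Also $\int\zeta_B|f|^2\geq r$ when $2^{-n}<r/2$, because $2B$ then contains a piece of length $r$ of each tube, and the whole support of $f^{(2)}$.

Fix a smooth $\chi$ with $\chi(0)=0$ and $\chi=1$ in $[T/m,T]$. For small $\eta>0$ set $d:=\eta\chi(t)f(x)$. With $S$ from Lemma \ref{l_test}(i) we have $Ld=\eta\diver(\chi'\RR f-\chi S)$, so $\|d\|_{\cE}\lesssim\eta$ uniformly in $n$. Corollary \ref{c_perturb}, with the weight $|f|$ and $\delta=1/n$, gives $\tilde v\in\cD$ with $\|\tilde v-v\|_2\lesssim\eta^{1/2}$ and
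$$
\int_{\T^3}\zeta_B\,\tilde v(t)\cdot f\,dx\geq\eta r-\|gf\|_1-\frac1n\qquad\text{for all }t\in[T/m,T].
$$
Choosing $\eta$ small and then $n$ large, we find elements of $\cO(B,m,i)$ arbitrarily close to $v$.

\medskip
{\it Step 3. Every $v$ which belongs to all the sets $\cO(B,m,i)$ satisfies} (ii).

Suppose that $\zeta v(t)\in B^s_{p,q}$ for some $t>0$, some $\zeta\neq0$ and a non-admissible triple. Choose $B$ such that $\zeta$ does not vanish in $3B$. Multiplying by $\zeta_B/\zeta$, we get $h:=\zeta_Bv(t)\in B^s_{p,q}$. Since $B^s_{p,q}\subset B^{s_p}_{p,1}$ for $s>s_p$, we may assume $s=s_p$ and $q<q_p$. We may also assume $p>1$. Indeed, if $h\in L^2\cap B^1_{1,q}$ with $q<\infty$, then \eqref{interpolation} gives $h\in B^{1/2}_{4/3,\tilde q}$ with $1/\tilde q=1/(2q)+1/4$, and $\tilde q<4=q_{4/3}$.

By \eqref{correlation}, \eqref{duality} and Lemma \ref{l_test}(ii), for arbitrarily large $n$ we have
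$$
\frac1{\log n}\lesssim\|h\|_{B^{s_p}_{p,q}}\,n^{1/q_p-1/q}\log n,
$$
which is impossible. Similarly, if $\curl v(t)$ is a Radon measure in a nonempty open set, then $\curl(\zeta_Bv(t))$ is a finite measure for some $B$. Then \eqref{correlation} and Lemma \ref{l_test}(iii) give $1/\log n\lesssim1/n$ for arbitrarily large $n$, again a contradiction.\qed

\subsection{Proof of Theorem \ref{t_time}}

{\it Step 1. A dense open set of solutions which concentrate in prescribed intervals.}

Let $J_n\subset(0,T)$, $n\geq1$, be disjoint nonempty open intervals, and let $x_n\in\T^3$. Fix $\chi_n\in C^\infty_c(J_n;[0,1])$ with $\int\chi_n^2\geq|J_n|/2$. Given integers $k_n\geq n+|J_n|^{-1}$, define
$$
u_n(x,t):=\chi_n(t)U_{k_n}(x-x_n),\qquad\omega_n(v):=\frac1{|J_n|}\int_{J_n}\int_{\T^3}v\cdot u_n\,dx\,dt.
$$
Let $\cO$ be the set of $v\in\cD$ such that $\liminf_n\omega_n(v)>0$ for some choice of $(k_n)$. It is open, because $|\omega_n(v)|\leq\|v\|_2$.

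Let $v\in\cD$. We have $Lu_n=\diver F_n$ with $F_n:=\RR\partial_tu_n-\nabla u_n-(\nabla u_n)^T$. By \eqref{Uk} we can choose $k_n$ so large that $|\omega_n(v)|\leq1/n$ and $\|F_n\|_1\leq2^{-n}$. The series $u:=\sum_nu_n$ and $\sum_nF_n$ converge in $C([0,T];L^1)$. Hence $u\in\cE$, with $\|u\|_{\cE}\leq2$, $u(0)=0$ and $\omega_n(u)\geq1/2$. For small $\eta>0$ we apply Corollary \ref{c_perturb} with $d=\eta u$, a weight larger than $|u|$, and $\delta=\eta/4$. We get $\tilde v\in\cD$ with $\|\tilde v-v\|_2\lesssim\eta^{1/2}$ and $\omega_n(\tilde v)\geq\eta/4-1/n$ for all $n$. Thus $\cO$ is dense.

\medskip
{\it Step 2. Proof of} (i).

Take $J_n\subset I$ and a dense sequence $(x_n)$. Let $v\in L^1(I;L^p(B))$ with $p>2$. For any choice of $(k_n)$, the field $u_n$ is supported in $B$ for infinitely many $n$. Along these indices, by \eqref{Uk},
$$
|\omega_n(v)|\lesssim k_n2^{k_n(3/p-3/2)}\|v\|_{L^1(I;L^p(B))}\longrightarrow0.
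$$
So $v\notin\cO$.

\medskip
{\it Step 3. Proof of} (ii).

We may assume $K\neq\emptyset$. Take a sequence $t_n\in K$ which has every point of $K$ as a cluster point. Choose inductively disjoint intervals $J_n\subset(t_n-\frac1n,t_n+\frac1n)$ with $\overline{J_n}\subset(0,T)\setminus K$. This is possible because $K$ is nowhere dense and the previous intervals have positive distance from $K$. Take $x_n=0$. If $v$ is strongly continuous at $t\in K$, a subsequence of the $J_n$ shrinks to $t$. Since $U_{k_n}\rightharpoonup0$, we have $\omega_n(v)\to0$ along it. So $v\notin\cO$, which proves the first assertion.

Now take countably many closed nowhere dense sets whose union has full measure in $[0,T]$. It follows that the typical $v$ is discontinuous at almost every time. Suppose that, for such a $v$, the function $e(t):=\|v(t)\|_{L^2}^2$ agrees almost everywhere in an interval with a function $\tilde e$ of bounded variation. At almost every $t_0$ in this interval, $\tilde e$ is continuous and $\tilde e(t_0)=e(t_0)$. Since $e$ is lower semicontinuous, its supremum and essential supremum agree on open intervals, so $\limsup_{t\to t_0}e(t)\leq e(t_0)$. Together with weak continuity, this makes $v$ strongly continuous at almost every $t_0$ in the interval, a contradiction.

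\medskip
{\it Step 4. Proof of} (iii).

We use twice the following computation. Let $(v_a,R_a)$ be a subsolution, and let $(v_b,R_b)$ be a smooth solution of \eqref{reynolds}, with $\diver v_b=0$, in an open time interval $I$. Suppose that $d:=v_b-v_a\simeq\diver H$ in $I$, with $H\in C(I;L^1(\T^3;\Sym))$. Then, for $\chi\in C^\infty_c(I;[0,1])$, the field $v_a+\chi d$ is a subsolution with stress
\begin{equation}\label{gluing}
(1-\chi)R_a+\chi R_b-\chi(1-\chi)\,d\otimes d+\chi'H.
\end{equation}

Let $v\in\cD$ and $\epsilon>0$. The bounded lower semicontinuous function $\|v(t)\|_{L^2}$ has a point of continuity $t_0\in(0,T)$. At $t_0$, the field $v$ is continuous in $L^2$ and $v\otimes v$ is continuous in $L^1$. Denote by a subscript $\ell$ the mollification in space and time at scale $\ell$. Near $t_0$, the field $v_\ell$ solves \eqref{reynolds} with $R_b:=v_\ell\otimes v_\ell-(v\otimes v)_\ell$. By continuity at $t_0$ there is an open interval $I\ni t_0$, with closure in $(0,T)$, such that for all small $\ell$
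$$
\|v_\ell(t)-v(t)\|_{L^2}\leq\epsilon,\qquad\|R_b(t)\|_{L^1}\leq\epsilon^2\qquad\text{for all }t\in I.
$$
Fix $\chi\in C^\infty_c(I;[0,1])$ equal to $1$ near $t_0$. The field $v_\ell-v$ has zero average, and it tends to $0$ in $L^1$ uniformly in $I$. So $H:=\RR(v_\ell-v)$ satisfies $\|\chi'H\|_1\leq\epsilon^2$ for small $\ell$. By \eqref{gluing} we get a subsolution $(\bar v,\bar R)$, smooth near $t_0$, with $\|\bar v-v\|_2\leq\epsilon$ and $\|\bar R\|_1\leq3\epsilon^2$.

By the classical local existence theory, for small $\tau>0$ there is a smooth solution $h$ of \eqref{NS} in $[t_0,t_0+\tau]$ with $h(t_0)=\bar v(t_0)$. The difference $d:=h-\bar v$ satisfies $d\simeq\diver H$, where now
$$
H(t):=\int_{t_0}^t\big(\nabla d+(\nabla d)^T-h\otimes h+\bar v\otimes\bar v-\bar R\big)\,ds.
$$
At $s=t_0$ the integrand equals $-\bar R(t_0)$. Hence, for $\tau$ small, $\|d(t)\|_{L^2}\leq\epsilon$ and $\|H(t)\|_{L^1}\leq4\epsilon^2\tau$ in $[t_0,t_0+\tau]$. Let $I'$ be the closed middle third of this interval, and take $\chi\in C^\infty_c((t_0,t_0+\tau);[0,1])$ with $\chi=1$ in $I'$ and $|\chi'|\leq4/\tau$. By \eqref{gluing} we get a subsolution within distance $2\epsilon$ of $v$ and equal to $h$ in $I'$. Its stress vanishes in $I'$ and has norm at most $20\epsilon^2$. Proposition \ref{p_h}(i), with $J=(0,T)\setminus I'$, gives $\tilde v\in\cD$ with $\tilde v=h$ in $I'$ and $\|\tilde v-v\|_2\lesssim\epsilon$. In particular $\tilde v\in\cS$.\qed

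\subsection{Proof of Theorem \ref{t_datum}}

The set $\cD(v_0)$ is closed in $\cD$. It is nonempty, by Proposition \ref{p_h}(i) applied to \eqref{shift} with $v=0$ and $d=e^{t\Delta}v_0$. In every density argument of this section we had $\tilde v(0)=v(0)$. So the proofs of Theorems \ref{t_space} and \ref{t_time} apply to $\cD(v_0)$ as they stand.

For Theorem \ref{t_main}, recall that \eqref{open} preserves the initial data when $d(0)=0$. Hence Step 2 of Section \ref{s_main} holds with $\cD(v_0)$ in place of $\cD$. If $X\cap\cD(v_0)$ has the Baire property and is not meagre in $\cD(v_0)$, we deduce that $X$ contains $\cU+\cU+\cU+\cU$ for a nonempty open subset $\cU$ of $\cD(v_0)$. Take $v\in\cU$. By \eqref{open}, $4v+d\in X$ for all sufficiently small $d\in\cE(0)$. Therefore $X$ contains $v+\cE(0)=\cE(v_0)$, and we conclude as in Step 4 of Section \ref{s_main}.\qed

\appendix
\section{Linear tools}\label{app}

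We denote by $\Delta_l$, $l\geq0$, the inhomogeneous Littlewood--Paley projections on $\T^3$. The norm of $h$ in $B^s_{p,q}$ is the $\ell^q$ norm of the sequence $2^{ls}\|\Delta_lh\|_{L^p}$. We use the following standard facts, for which we refer to \cite[Chapter 2]{BCD}; the kernel estimates pass to the torus by periodization. Multiplication by a smooth function is bounded in $B^s_{p,q}$. For smooth $f$,
\begin{equation}\label{duality}
\Big|\int_{\T^3}h\cdot f\,dx\Big|\lesssim\|h\|_{B^s_{p,q}}\|f\|_{B^{-s}_{p',q'}}.
\end{equation}
If $\mathbb P$ is the Leray projector, there is $c>0$ such that
\begin{equation}\label{heat}
\|e^{\tau\Delta}\Delta_l\mathbb P\diver F\|_{L^1}\lesssim2^le^{-c4^l\tau}\|F\|_{L^1}\qquad\text{for all }l\geq0,\ \tau\geq0.
\end{equation}

\begin{lemma}\label{l_stokes}
Let $u\in L^\infty_tL^2_x$ be divergence-free, with $Lu\simeq\diver F$ for some $F\in L^\infty_tL^1_x$. Then $u$ has a weakly continuous representative $[0,T]\to L^2$, with constant average. This representative belongs to $C([0,T];L^1)$, satisfies $u(t)\in B^1_{1,\infty}$ for all $t>0$, and satisfies $|u|\leq g$ for some weight $g$.
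\end{lemma}

\begin{proof}
Testing with divergence-free Fourier modes shows that the Fourier coefficients of $u$ are Lipschitz in time and that the average is constant. This gives the representative and the formula
$$
u(t)=e^{t\Delta}u(0)+z(t),\qquad\Delta_lz(t)=\int_0^te^{(t-s)\Delta}\Delta_l\mathbb P\diver F(s)\,ds.
$$
By \eqref{heat}, $\|\Delta_lz(t)\|_{L^1}\lesssim2^{-l}\|F\|_1$, so $u(t)\in B^1_{1,\infty}$ for $t>0$. The equation for $\Delta_lz$ then gives $\|\partial_t\Delta_lz\|_1\lesssim2^l\|F\|_1$. Hence
$$
\|z(t)-z(s)\|_{L^1}\lesssim\|F\|_1\sum_{l\geq0}\min\{2^{-l},2^l|t-s|\}\lesssim\|F\|_1|t-s|^{1/2},
$$
and $u\in C([0,T];L^1)$. Finally $\|z\|_2\leq2\|u\|_2$, and $u^*:=\sup_{\tau\geq0}|e^{\tau\Delta}u(0)|$ belongs to $L^2$ by the Hardy--Littlewood maximal theorem. So $g:=u^*+|z|$ is a weight.
\end{proof}

The following is a variant of the antidivergence of \cite{DLS13}. Here $\Delta^{-1}f$ is the solution with zero average of $\Delta h=f-\int_{\T^3}f$.

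\begin{lemma}\label{l_antidiv}
The operator $\RR f:=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^T-(\diver\Delta^{-1}f)\Id$ maps $L^1(\T^3;\R^3)$ boundedly into $L^1(\T^3;\Sym)$, and $\diver\RR f=f-\int_{\T^3}f$. If $f$ is $(\sigma^{-1}\Z)^3$-periodic for a positive integer $\sigma$, then $\|\RR f\|_{L^1}\lesssim\sigma^{-1}\|f\|_{L^1}$.
\end{lemma}

\begin{proof}
The identity is a direct computation. The operator is bounded because the gradient of the Green function of $\T^3$ is integrable. Its symbol is homogeneous of degree $-1$, so $\RR(h(\sigma\cdot))=\sigma^{-1}(\RR h)(\sigma\cdot)$, which gives the last estimate.
\end{proof}

\end{document}
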